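# An Odd Cycle Shows That Process Interpretations of Regular Expressions Are Not Closed under Bisimulation Collapse

Claude

*Autonomous unpublished manuscript*

*Abstract*—Grabmayer (2023) proved that the bisimulation collapse of the process graph of a regular expression need not be the process graph of any regular expression. We give a short proof by a parity argument. Call two vertices linked if each has a transition to the other and neither has a self-loop. In the process graph of a regular expression, linked vertices differ by exactly one in a simple syntactic weight. So the links form a bipartite graph. We exhibit an expression, over a single action, in whose graph a path of five links joins two bisimilar vertices. The collapse closes this path into a pentagon.

The same pentagon proves Grabmayer's companion theorem: collapse can destroy refinability into a graph with 1-transitions that has the layered loop existence and elimination property.

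## 1. Introduction

In Milner's process semantics [1], a regular expression, or *star expression*, denotes a finite process graph, and such graphs are compared by bisimilarity. The graphs can be generated by Antimirov's partial derivatives [2]. Kleene's theorem fails in this setting. For instance, no expression has the behavior of two terminating vertices that lead to each other by different actions (Bosscher [3]). Milner asked which behaviors are expressible, and whether his axioms for bisimilarity are complete.

**Earlier work.** Grabmayer and Fokkink [4] proved completeness for 1-free expressions. Their tool was the layered loop existence and elimination property (LLEE), which is preserved under bisimulation collapse (see also Zhang and Liu [5]). For arbitrary expressions, LLEE can be regained by admitting empty steps, called 1-transitions [6], [7]. But Grabmayer [7, Thms. 5.8 and 5.7] showed that both of the following statements are false:

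**(IC)** The image of the process interpretation is closed under bisimulation collapse, up to isomorphism.

**(RC)** Bisimulation collapse preserves refinability into a weakly guarded graph with 1-transitions and LLEE.

His counterexample has ten vertices and ten actions. It became the prototype of the 'twin-crystals' in his completeness proof for Milner's system [8], surveyed in [9].

The proof in [7], which is the only one we know of, has three stages. It introduces a second interpretation of expressions, with 1-transitions, and shows that it refines the first and satisfies LLEE. It then normalizes LLEE-witnesses by two graph transformations. Finally it excludes, case by case, the normalized refinements of the collapsed counterexample.

**Our contribution: a parity obstruction.** We replace all three stages by one condition on a graph:

**(P)** The links, that is, the two-cycles between vertices without self-loops, do not form a cycle of odd length.

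We prove **(P)** for the graphs of star expressions directly from the transition rules. A pruned version of Grabmayer's example has a collapse that visibly violates **(P)**. This refutes **(IC)** without any use of 1-transitions or LLEE. A separate short argument derives **(P)** from a LLEE-witness, and so refutes **(RC)**. Both results hold over every nonempty set of actions, and the proofs rely on no earlier results.

**Overview.** Sect. 2 fixes the semantics. We prove **(P)** for star expressions in Sect. 3, and for LLEE-witnesses in Sect. 4. Sect. 5 contains the counterexample and the two theorems. The result in the title (Thm. 5.3) does not depend on Sect. 4.

## 2. Process semantics of star expressions

We work in the setting of [7]. Let $A$ be a nonempty set of *actions*.

**Definition 2.1.** A *chart* is a directed graph with transitions labeled in $A$, a start vertex, and a set of *terminating* vertices. We write $u\downarrow$ if $u$ is terminating, and $u \to v$ if $u \xrightarrow{a} v$ for some $a$.

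*Bisimilarity* is the largest symmetric relation $\sim$ on the vertices such that, whenever $u \sim v$, we have that $u\downarrow$ implies $v\downarrow$, and that every $u \xrightarrow{a} u'$ is matched by some $v \xrightarrow{a} v'$ with $u' \sim v'$. The *bisimulation collapse* of a chart is its quotient by $\sim$.

**Definition 2.2.** *Star expressions* are given by
$$e, f, g ::= 0 \mid 1 \mid a \mid f+g \mid f\cdot g \mid f^* \qquad (a \in A).$$
The expressions $1$ and $f^*$ terminate, while $0$ and $a$ do not. A sum terminates iff some summand does, and a product iff both factors do. An expression is *normed* if its language is nonempty. Transitions are generated by the following rules:

$$\frac{}{a \xrightarrow{a} 1} \qquad\quad \frac{f_i \xrightarrow{a} t}{f_1+f_2 \xrightarrow{a} t} \qquad\quad \text{(pass)}\ \frac{f\downarrow \quad g \xrightarrow{a} t}{f\cdot g \xrightarrow{a} t}$$

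$$\text{(keep)}\ \frac{f \xrightarrow{a} t}{f\cdot g \xrightarrow{a} t\cdot g} \qquad\quad \frac{f \xrightarrow{a} t}{f^* \xrightarrow{a} t\cdot f^*} \qquad\quad \text{if $t$ is normed,}$$

$$\text{(drop)}\ \frac{f \xrightarrow{a} t}{f\cdot g \xrightarrow{a} t} \qquad\quad \frac{f \xrightarrow{a} t}{f^* \xrightarrow{a} t} \qquad\quad \text{if $t$ is not normed.}$$

If $e \to t$, then $t$ is a *derivative* of $e$. The *chart interpretation* $\mathcal C(e)$ has start vertex $e$, and consists of the expressions reachable from $e$.

**Remark 2.3.** In [7] normedness is described in two ways: as reachability of termination, which agrees with our definition, and by a grammar, which omits some expressions such as $0^*$. Our proofs work for both. Sect. 3 does not depend on which expressions count as normed, and the two descriptions agree on the expressions in Sect. 5.

## 3. Parity in the process semantics

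**Definition 3.1.** Vertices $u$ and $v$ of a chart are *linked* if
$$u \to v, \qquad v \to u, \qquad u \not\to u, \qquad v \not\to v .$$
A chart *satisfies* **(P)** if the undirected graph of its links has no cycle of odd length.

**Definition 3.2.** The *weight* of a star expression is defined by
$$\|0\| = \|a\| = 1, \qquad \|1\| = \|f^*\| = 0,$$
$$\|f+g\| = \min(\|f\|,\|g\|), \qquad \|f\cdot g\| = \|f\|+\|g\| .$$

This is the familiar norm of process algebra, the distance to termination, except that $0$ is counted as if it were an action.

**Lemma 3.3.** *(i) $\|e\| = 0$ iff $e\downarrow$. (ii) If $e \to t$ and $t$ is normed, then $\|e\| \le \|t\|+1$.*

*Proof.* For (i), the clauses for having weight $0$ are exactly those for termination.

For (ii), use induction on the derivation. Actions and stars have weight at most $1$. In the sum rule and in (pass), the target is that of the premise, and the source weighs no more than that of the premise. In (keep), the premise has a normed target, and $\|g\|$ is added on both sides. The rule (drop) does not yield a normed target. □

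Let $D(e)$ be the set of expressions reachable from $e$ in one or more steps. It is closed under transitions. As for partial derivatives [2], we have
$$\begin{gathered}
D(0) = D(1) = \varnothing, \qquad D(a) = \{1\}, \qquad D(f+g) = D(f)\cup D(g),\\
D(f\cdot g) \subseteq \{t\cdot g \mid t \in D(f)\} \cup D(f) \cup D(g),\\
D(f^*) \subseteq \{t\cdot f^* \mid t \in D(f)\} \cup D(f).
\end{gathered} \tag{3.1}$$
The two inclusions hold because each right-hand side contains the derivatives of the expression on the left, and is closed under transitions.

**Lemma 3.4.** *The weights of linked star expressions differ by exactly $1$.*

*Proof.* Linked expressions $u, v$ both lie in $D(u)$. So it suffices to prove the claim for all linked $u,v \in D(e)$, by induction on $e$.

If one of $u,v$ lies in $D(e')$ for an immediate subexpression $e'$ of $e$, then so does the other, and the induction hypothesis applies. Assume that this is not the case. By (3.1), either $e = f\cdot g$, or $e = f^*$, in which case we put $g := e$. In both cases
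$$u = u_0\cdot g, \qquad v = v_0\cdot g, \qquad \text{with } u_0,v_0 \in D(f).$$
We must show that $\|u_0\|$ and $\|v_0\|$ differ by $1$. Neither $u \to v$ nor $v \to u$ is derived by (drop), since its target would then lie in $D(f)$. This leaves two cases.

*Both transitions are derived by* (keep). Then $u_0 \to v_0 \to u_0$, and $u_0, v_0$ are normed. A self-loop at $u_0$ or $v_0$ would give one at $u$ or $v$ by (keep). So $u_0$ and $v_0$ are linked, and the induction hypothesis for $f$ applies.

*One of them, say $u \to v$, is derived by* (pass). Then $u_0\downarrow$ and $g \to v$. It follows that $v_0$ does not terminate, for otherwise (pass) would give $v \to v$. Hence $v \to u$ is derived by (keep), so that $v_0 \to u_0$ with $u_0$ normed. Lem. 3.3 now gives $\|u_0\| = 0$ and $0 < \|v_0\| \le 1$. □

**Proposition 3.5.** *Every chart interpretation $\mathcal C(e)$ satisfies* **(P)**.

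*Proof.* By Lem. 3.4, the parity of the weight changes along every link. □

## 4. Parity from LLEE-witnesses

This section serves only to refute **(RC)**. The two definitions are from [7].

**Definition 4.1.** A *1-chart* is a chart that may also have *1-transitions*, with a label $1 \notin A$. Its other transitions are *proper*. It is *weakly guarded* if it has no infinite path of 1-transitions.

Write $u \Rightarrow w$ if a possibly empty path of 1-transitions leads from $u$ to $w$. A path $u \Rightarrow w \xrightarrow{a} v$ with $a \in A$ *induces* an $a$-transition from $u$ to $v$, and $u \Rightarrow w\downarrow$ induces termination of $u$. The *induced chart* is formed by the induced transitions and induced termination, on the vertices that these transitions reach from the start vertex. The bisimulation collapse of a 1-chart is that of its induced chart.

A 1-transition from $u$ to $w$ is *eliminated* by deleting it, copying the outgoing transitions and any termination of $w$ to $u$, and discarding $w$ if it has become unreachable. A 1-chart *refines* every 1-chart that is obtained from it by finitely many eliminations.

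An elimination only shortcuts paths through the deleted 1-transition, so it does not change the induced chart. In particular, every refinement of a chart $\mathcal G$ has $\mathcal G$ as its induced chart.

**Definition 4.2.** Let each transition of a 1-chart be given a *level* in $\mathbb N$. Transitions of level $0$ are *body transitions*, and the others are *entry transitions*. If an entry transition of level $n$ leaves $v$, let $L(v,n)$ be the union of all paths that begin with such a transition, continue with body transitions, and stop if they return to $v$. The levels form a *LLEE-witness* if the following conditions hold:

- (W1) No infinite path consists of body transitions.
- (W2) In each $L(v,n)$ there is an infinite path from $v$, all such paths return to $v$, and no vertex other than $v$ terminates.
- (W3) If $w \ne v$ is a vertex of $L(v,n)$, then all transitions of the 1-chart that leave $w$ have level less than $n$.

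A *LLEE-1-chart* is a 1-chart that has a LLEE-witness.

**Lemma 4.3.** *In a LLEE-witness, let $h \to t$ have level $n>0$, and let $w$ be reachable from $t$ by a path that does not contain $h$. Then all transitions from $w$ have level less than $n$.*

*Proof.* Extend the given transition to a path $h = w_0 \to w_1 \to \dots \to w_k = w$ without repeated vertices, and use induction on $k$. Let $w_i \to w_{i+1}$ be the last entry transition on the path, and let $m$ be its level. Then $m \le n$, either because $i=0$ or by the induction hypothesis. Since $w \neq w_i$ is a vertex of $L(w_i,m)$, the claim follows from (W3). □

**Proposition 4.4.** *The induced chart of a LLEE-1-chart satisfies* **(P)**.

*Proof.* Consider a cycle of links in the induced chart. For each of its links, and each of the two directions, choose a shortest path in the 1-chart that induces a transition in that direction. Among all transitions on these paths take one of maximal level, and let $r$ be its source. Every vertex on the chosen paths can reach $r$. Let $d(w)$ be the least number of proper transitions on a path from $w$ to $r$. We show that $d$ changes by exactly $1$ along each link $\{u,v\}$ of the cycle, which therefore has even length.

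The two paths chosen for $\{u,v\}$ form a closed path. By (W1), the maximal level $n$ on it is positive. By symmetry, assume that $n$ is attained by a transition $h \to t$ on the path from $u$ to $v$. Then $u \Rightarrow h$. But $v \not\Rightarrow h$, since $v$ has no induced self-loop. In particular $v \ne h$, so the part of this shortest path from $t$ to $v$ does not contain $h$.

Some transition from $r$ has level at least $n$. So by Lem. 4.3 every path from $t$ to $r$ contains $h$, and hence so does every path from $v$ to $r$. As $v \not\Rightarrow h$ and $u \Rightarrow h$, we obtain
$$d(v) \;\ge\; 1+d(h) \;\ge\; 1+d(u).$$
The induced transition from $v$ to $u$ gives $d(v) \le 1+d(u)$. □

Finding a vertex $h$ on a cycle through which all paths to $r$ must pass is the reversed form of a standard argument about dominators in reducible flow graphs [10].

## 5. Counterexample

**Example 5.1.** Fix $a \in A$. We define expressions $P, Q, F$ and contexts $W, X, Y$ by
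$$\begin{aligned}
P &:= a + a\cdot(1+a), & Q &:= a + a\cdot((1+a)+a\cdot 0),\\
W[t] &:= (t\cdot (a\cdot Q)^*)\cdot(a + a\cdot P), & F &:= a\cdot P + W[a + a\cdot Q],\\
X[t] &:= (t\cdot F^*)\cdot(a\cdot 0), & Y[t] &:= X[W[t]].
\end{aligned}$$
The chart interpretation of $x := X[1]$ has the following seven vertices, none of which terminates.

| vertex | expression | derivatives |
|---|---|---|
| $x$ | $X[1]$ | $y,\ p,\ q,\ s$ |
| $y$ | $Y[1]$ | $x,\ p,\ q$ |
| $p$ | $X[1\cdot P]$ | $x,\ z_x$ |
| $q$ | $Y[1\cdot Q]$ | $y,\ z_y$ |
| $z_x$ | $X[1\cdot(1+a)]$ | $x,\ y,\ p,\ q,\ s$ |
| $z_y$ | $Y[1\cdot((1+a)+a\cdot 0)]$ | $x,\ y,\ p,\ q,\ s$ |
| $s$ | $1\cdot 0$ | none |

For the first row, $F$ has the normed derivatives $W[1]$, $1\cdot P$, and $W[1\cdot Q]$, while $a\cdot 0$ has the derivative $s$. For the second row, $W[1]$ does not terminate, and has the normed derivatives $1$, $1\cdot P$, and $W[1\cdot Q]$.

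For the next four rows, let $K$ be $X$ or $Y$. All factors that $K$ appends to its argument are normed, except for the last. So the derivatives of $K[t]$ are:

- $K[t']$ for each normed derivative $t'$ of $t$;
- each derivative of $t$ that is not normed;
- the derivatives of $K[1]$, if $t\downarrow$.

Inserting the four arguments $t$ from the table gives these rows.

**Lemma 5.2.** *The bisimulation collapse $\mathcal G$ of $\mathcal C(x)$ violates* **(P)**.

*Proof.* The vertices $z_x$ and $z_y$ have the same derivatives, so they are bisimilar. Merge them into one vertex $z$.

No two of the remaining six vertices are bisimilar. Indeed, only $s$ has no successor, and only $x$ and $z$ have $s$ as a successor. Of these two, $z$ has a successor in $\{x,z\}$ and $x$ has none. So each of $s,x,z$ is bisimilar only to itself. The vertices $y,p,q$ are then separated by their successors in $\{x,z\}$, which form the sets $\{x\}$, $\{x,z\}$, and $\{z\}$, respectively.

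Thus the merged chart is $\mathcal G$. By the table it has no self-loops, and it contains
$$z \rightleftarrows p \rightleftarrows x \rightleftarrows y \rightleftarrows q \rightleftarrows z .$$
This is a cycle of five links. □

```
    z_x     z_y                 z
     |       |                /   \
     p       q               p     q
     |       |               |     |
     x ----- y               x --- y

   links of C(x)            links of G
```

**Theorem 5.3.** *Over every nonempty set of actions there is a star expression whose chart interpretation has a bisimulation collapse that is not isomorphic to $\mathcal C(e)$ for any star expression $e$. Thus* **(IC)** *fails.*

*Proof.* Take $x$ from Ex. 5.1. Property **(P)** is invariant under isomorphism. It holds for every $\mathcal C(e)$ by Prop. 3.5, and fails for $\mathcal G$ by Lem. 5.2. □

**Theorem 5.4.** *Over every nonempty set of actions there is a weakly guarded LLEE-1-chart whose bisimulation collapse is not refined by any LLEE-1-chart, weakly guarded or not. Thus* **(RC)** *fails.*

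*Proof.* By Prop. 4.4 and Lem. 5.2, no LLEE-1-chart refines $\mathcal G$. It remains to give a weakly guarded LLEE-1-chart with collapse $\mathcal G$. In $\mathcal C(x)$, replace the transitions from $z_x$ and $z_y$ by
$$z_x \xrightarrow{1} x, \quad z_x \xrightarrow{a} x, \qquad z_y \xrightarrow{1} y, \quad z_y \xrightarrow{a} y, \quad z_y \xrightarrow{a} s .$$
The result is weakly guarded. Eliminating its two 1-transitions restores $\mathcal C(x)$, so its collapse is $\mathcal G$.

Give level $2$ to all transitions from $x$, level $1$ to $y \to q$, and level $0$ to the rest. Every body transition moves to the right in the list $q, z_y, y, p, z_x, x, s$, which proves (W1). Consequently, infinite paths in $L(x,2)$ and $L(y,1)$ return to $x$ and $y$, respectively. Such paths exist because of the cycles $x \to p \to x$ and $y \to q \to y$. As no vertex terminates, (W2) holds. Finally, (W3) only requires that $x$ is not in $L(y,1)$, and the vertices of $L(y,1)$ are $y,q,z_y,s$. □

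**Where the example comes from.** The design of Ex. 5.1, including the shape of the expression, is due to Grabmayer [7, Ex. 5.1 and Lem. 5.2]. It consists of two nested loops, here at $x$ and $y$, and two bisimilar vertices that return by empty steps to different loops. We made three changes. We kept only one vertex from each of his two pairs of parallel vertices, which gives $p$ and $q$. We added the deadlock $s$, which separates the vertices without distinct actions. And we contracted the two vertices that lie between his loop vertices. This last change creates the link between $x$ and $y$, and with it the odd cycle.

## 6. Conclusion

Both non-closure theorems of [7] follow from the fact that a pentagon is not bipartite. Along the path $z_x, p, x, y, q, z_y$ the weights are $2,3,2,3,4,3$. Its ends are bisimilar, but no expression and no LLEE-witness can identify them while keeping the five links.

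The argument also shows what the constants contribute. The constant $1$ lets $z_x$ and $z_y$ inherit the transitions of $x$ and $y$. The constant $0$ lets bisimilar expressions have different weights: without it, the weight is the distance to termination, which bisimilarity preserves.
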